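# The Painlevé–Calogero correspondence for the n-particle elliptic van Diejen system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we construct an explicit non-autonomous symplectic map on the phase space of van Diejen's $n$-particle elliptic system, and an isomonodromic Lax pair of order $2n$ for it. For $n=1$ the map is the elliptic Painlevé equation. In the autonomous case it is Liouville integrable, and van Diejen's Hamiltonian, with all nine couplings, is a spectral invariant of its Lax operator.

## 1. Introduction

Takasaki [T] found that the Inozemtsev $n$-particle systems have non-autonomous versions generalizing the Painlevé equations, and asked for their isomonodromic description. Bertola, Cafasso and Rubtsov [BCR] supplied it. At the top of the two hierarchies stand van Diejen's elliptic system [vD, KH] and Sakai's elliptic difference Painlevé equation [S]. The best previous results towards a correspondence at this level are the following.

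- Noumi, Ruijsenaars and Yamada [NRY] treated one particle, by specializing the Lax equation to van Diejen's Schrödinger equation. They call the generalization to elliptic difference $n$-particle systems "an important future problem".
- Chalykh [C] found an isospectral Lax pair for the autonomous $n$-particle system. Below the elliptic level, Chalykh and Ryan [CR] realized the trigonometric system on a character variety, and Kawakami [K] constructed a matrix $q$-Painlevé VI equation.
- Rains [R1, R3] constructed moduli spaces of elliptic difference equations with isomonodromy actions, including $2n$-dimensional ones related to Hilbert schemes. These existence results do not give explicit Lax pairs. In [R2] he constructed a Weyl group action on algebras containing van Diejen's operators, leaving open the comparison of the classical limit with moduli of sheaves.

We establish the elliptic difference correspondence for all $n$, in the sense of [T, BCR]. The new results are explicit $n$-particle equations (Theorem 1), their isomonodromic Lax pair (Theorem 2), and the identification of the autonomous case with van Diejen's system (Theorem 3). As in [T, BCR], the particles are classical. We do not treat the quantum $n$-particle operator.

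The method is Yamada's [Y1]. One characterizes the Lax equation uniquely by its degree and by local conditions, and pairs it with a small first-order deformation equation. Compatibility is then proved by checking that the deformed equation satisfies the same conditions. As in [Y2], we impose the conditions in the spectral variable. The new ingredient is that the unknown takes values in an $n$-dimensional space of theta functions, on which every local condition is a point evaluation. The map $\mathcal F_\gamma$ below is modelled on Rains's Fourier transformation [R2] and Wilson's bispectral involution [W].

Parameters, including the period lattice, and states are generic unless stated otherwise.

## 2. Definitions and results

### Theta functions

Let $[z]=\sigma(z)$ be the Weierstrass function of a lattice $\Lambda$, so that
$$[z+\varpi]=\chi(\varpi)e^{\eta(\varpi)(z+\varpi/2)}[z]\qquad(\varpi\in\Lambda,\ \chi=\pm1).$$
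Write $[a\pm b]=[a+b][a-b]$. The letter $\omega$ runs over four representatives of $\frac12\Lambda/\Lambda$, and $\eta_\omega=\eta(2\omega)$.

A meromorphic function, possibly matrix-valued, has *type* $(d,b)$ if
$$f(z+\varpi)=\chi(\varpi)^de^{\eta(\varpi)(d(z+\varpi/2)+b)}f(z).$$
Types add under products. The function $[z+b]$ has type $(1,b)$, and $[2z]$ has type $(4,0)$. If $f$ has type $(d,b)$, then $f(z+s)$ has type $(d,b+ds)$ and $f(-z)$ has type $(d,-b)$. Entire functions of type $(d,b)$ form a space of dimension $d$ if $d>0$, and vanish if $d<0$.

Let $\Theta_m$ be the $(m+1)$-dimensional space of even entire functions of type $(2m,0)$, and let $\mathrm{ev}_y$ be evaluation at $y$. Put
$$\langle f\rangle=\frac{f(z)-f(-z)}{[2z]}.$$
A subscript indicates the variable when necessary. This operation sends entire functions of type $(2m+4,0)$ to $\Theta_m$. In particular, evaluating at $z=b_1$ gives
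$$\Big\langle\prod_{s=1}^4[z+b_s]\Big\rangle=[b_1+b_2][b_1+b_3][b_1+b_4]\quad\text{if }\sum b_s=0.\tag{1}$$
If $g$ has type $(2,0)$, the residue theorem gives
$$\langle g\rangle(z)=\sum_{y}\operatorname{Res}_y\frac{g(y)}{[z\pm y]},\tag{2}$$
summed over the poles of $g$ modulo $\Lambda$. The symbol $\propto$ means "is a scalar multiple of".

### The dynamics

Fix a coupling $h$. A *state* $(x,P)$ is a set $X=\{\pm x_1,\dots,\pm x_n\}$ with a function $P:X\to\mathbb C^*$, taken up to even factors. The momenta are given by $e^{p_i}=P(x_i)/P(-x_i)$. Let $\mathcal M_\gamma$ be the space of states modulo
$$(x_i,p_i)\sim(x_i+\varpi,\ p_i-4\eta(\varpi)\gamma'),\qquad\gamma'=\gamma+(n-1)h,$$
with symplectic form $\Omega=\sum dp_i\wedge dx_i$.

Write $e^{p_i}=[\gamma'-x_i\pm y_i]/[\gamma'+x_i\pm y_i]$. The coordinates $(\wp(x_i),\wp(y_i))$ identify $\mathcal M_\gamma$ birationally with $\mathrm{Sym}^n(\mathbb P^1\times\mathbb P^1)$. Multiplying $P$ by a function of type $(d,b)$ is a birational symplectic map $\mathcal M_\gamma\to\mathcal M_{\gamma-b/2}$.

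For a state in $\mathcal M_\gamma$, define $D(u):\Theta_{n-1}\to\mathbb C^n$ and a diagonal matrix $G(u)$ by
$$(D(u)r)_i=\big\langle P(x)[x+\gamma\pm u]\,r(x+h)\big\rangle_{x=x_i},\qquad G(u)=\operatorname{diag}[u+\gamma\pm x_i].$$
Define $D^-(u):\Theta_{n-2}\to\mathbb C^n$ like $D(u)$, with $\gamma+h$ in place of $\gamma$. Using a fixed basis of $\Theta_{n-2}$, define $J:\mathbb C^n\to\Theta_{n-1}$ by
$$(J\beta)(u)=\det\big(\beta\mid D^-(u)\big).$$
Let $\pm v_1,\dots,\pm v_n$ be the zeros of $\det D\in\Theta_n$, and let $m_j\neq0$ be a row vector with $m_jD(v_j)=0$. Define $Q$ by
$$m_jG(v)=Q(v)\,\mathrm{ev}_{v+h}J\qquad(v=\pm v_j),\tag{3}$$
and set $\mathcal F_\gamma(x,P)=(v,Q)$.

Now take couplings $a_1,\dots,a_8$ and a step $k$, and put
$$c=\tfrac14\Big(2k+\sum a_s\Big),\qquad U(x)=\prod_{s=1}^8[x+a_s],\qquad W(v)=\prod_{s=1}^8[v+c-a_s].$$
A bar denotes the next time: $\bar a_s=a_s+k$, so $\bar c=c+2k$. The *$n$-particle elliptic Painlevé map* is
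$$T=\mathcal F_{-c-k}\circ W\circ\mathcal F_{-c}\circ U:\ \mathcal M_{c-k}\dashrightarrow\mathcal M_{\bar c-k},$$
where $U$ and $W$ act by multiplication.

**Theorem 1.** *The map $\mathcal F_\gamma:\mathcal M_\gamma\dashrightarrow\mathcal M_{-\gamma}$ is well defined, birational and symplectic, with inverse $\mathcal F_{-\gamma}$. Hence $T$ is birational and symplectic.*

For $n=1$, (3) says $Q(v)=[v+\gamma\pm x]$. With an underline for the previous time, $T$ becomes
$$\frac{[x+c-k\pm\underline v][x+c\pm v]}{[x-c+k\pm\underline v][x-c\pm v]}=\frac{U(x)}{U(-x)},\qquad
\frac{[v+c\pm x][v+c+k\pm\bar x]}{[v-c\pm x][v-c-k\pm\bar x]}=\frac{W(v)}{W(-v)}.$$
This is the elliptic Painlevé equation in the factorized form of [NTY, Y2].

### The Lax operator

Put
$$U_7(w)=\prod_{s=1}^7[w+a_s],\qquad w_0=a_8-2h,\qquad w_*=w_0+2nh,$$
$$\tau(w)=\prod_i[w\pm x_i],\qquad t(w)=[w-w_0]\,\tau(w).$$
Choose generic constants $u_0,\dots,u_{n-1}$. Let $\ell(w):\Theta_{n-1}\to\mathbb C^n$ have the rows $\ell_0=[w-w_*]\,\mathrm{ev}_{w+h}/t(w)$ and, for $1\le j<n$,
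$$\ell_j=\frac{\mathrm{ev}_{u_j}}{[w+h\pm u_j]}-\frac{\mathrm{ev}_{w+h}}{t(w)}\left\langle\frac{t(u-h)\,[w-u_0]\,[w+h-u+u_0-w_*]}{[w+h-u]\,[u-h-u_0]\,[u_0-w_*]}\right\rangle_{u=u_j}.$$
Set $\lambda(w)=U_7(w)[w-w_0]\ell(w)$. For $x\in X$, define the column $\lambda_x$ by $\operatorname{Res}_x\lambda=\lambda_x\,\mathrm{ev}_{x+h}$.

Let $S$ be the shift, $Sf(z)=f(z+k)S$. When $k=0$, $S$ is a commuting indeterminate. The Lax operator of $(x,P)\in\mathcal M_{c-k}$ is
$$L=\frac{\lambda(k+z)}{[2z][2z+2k]}S^2+V(z)+\frac{\lambda(k-z)}{[2z][2z-2k]}S^{-2},$$
$$V(z)=-\sum_{x\in X}\frac{P(-x)U_7(-x)}{P(x)U_7(x)}\,\frac{\lambda_x\,\mathrm{ev}_{x-h}}{[2x][z\pm(x-k)]}-\frac12\sum_\omega\frac{e^{-\eta_\omega(\omega+2c-a_8)}\lambda(\omega)}{[z\pm(\omega-k)]}.\tag{4}$$
For a matrix function $N$, write $\langle NS\rangle=[2z]^{-1}\big(N(z)S-N(-z)S^{-1}\big)$.

**Theorem 2.** *Let $k$ be generic or zero. Let $\bar L$ be the Lax operator of $T(x,P)$, with parameters $\bar a_s$. There are operators $B=\langle NS\rangle$ and $\hat B=\langle\hat NS\rangle$, with meromorphic quasi-periodic $n\times n$ matrices $N,\hat N$ given in Section 5, such that*
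$$L=Y(z)(\hat BB-1),\qquad\bar L=\bar Y(z)(B\hat B-1)$$
*for generically invertible matrices $Y,\bar Y$. In particular $\bar LB=\bar YBY^{-1}L$. For generic $k$, a Lax operator, even up to a left matrix factor, determines its state.*

Thus $B$ maps the solutions of $L\rho=0$ bijectively to those of $\bar L\bar\rho=0$, with inverse $\hat B$. So $T$ is exactly the compatibility condition of the Lax pair
$$L\rho=0,\qquad\bar\rho=B\rho.$$
Such a gauge equivalence is what isomonodromy means for elliptic difference equations.

### The autonomous case

Let $k=0$, so that $4c=\sum a_s$. Van Diejen's classical Hamiltonian [vD, KH], with the nine free couplings $h,a_1,\dots,a_8$, is
$$H=\sum_{i=1}^n\sum_{\epsilon=\pm1}e^{\epsilon p_i}\frac{U(\epsilon x_i)}{[2x_i]^2}\prod_{j\ne i}\frac{[\epsilon x_i+2h\pm x_j]}{[\epsilon x_i\pm x_j]}+\sum_\omega\frac{e^{-2\eta_\omega(\omega+c+nh)}U(\omega)}{2[2h]^2}\prod_{i=1}^n\frac{[\omega+2h\pm x_i]}{[\omega\pm x_i]}.$$
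With $\mu=S^2$, define the spectral invariants $I_a(z)$ by
$$\det\big([2z]^2\lambda(z)^{-1}L\big)=\mu^n+I_1(z)\mu^{n-1}+\dots+I_{2n}(z)\mu^{-n}.$$

**Theorem 3.** *Let $k=0$.*

1. *All $I_a(z)$ are $T$-invariant.*
2. *Up to a constant independent of the state,*
$$\operatorname{Res}_{z=w_*}I_1(z)=\frac{[2w_*]^2[2h]}{[2nh]\,U_7(w_*)}\,H.$$
*Hence $T$ preserves $H$ and commutes with the van Diejen flow.*
3. *The functions $I_a(z)$, for all $a$ and $z$, Poisson commute with each other and with $H$. For generic $z$, the functions $I_1(z),\dots,I_n(z)$ are independent.*

## 3. Proof of Theorem 1

Comparing factors gives, for $r\in\Theta_{n-2}$,
$$G(u)D^-(u+h)r=D(u)\big([u+\gamma+h\pm\cdot\,]\,r\big).\tag{5}$$
For $x=\pm x_i$, one of the two terms in row $i$ of $D(x-\gamma)$ vanishes, so
$$e_i^*D(x-\gamma)=[2\gamma]P(x)\,\mathrm{ev}_{x+h}.\tag{6}$$

**Step 1: the map is defined.** Put $\varepsilon_i=e^{-p_i}$ and work near $\varepsilon=0$, with $x$ generic. At $\varepsilon=0$, row $i$ of $D(u)$ is a multiple of $[x_i+\gamma\pm u]\mathrm{ev}_{x_i+h}$. So there $v_i=x_i+\gamma$ and $m_i=e_i^*$, and $Je_i$ is a nonzero multiple of $\prod_{l\ne i}[x_l+\gamma+h\pm u]$.

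Hence, generically, the zeros of $\det D$ are simple, and both $J$ and the matrix $m$ with rows $m_j$ are invertible. Then $\mathrm{ev}_yJ$ is a nonzero functional with kernel $\operatorname{im}D^-(y)$. By (5), $m_jG(v)$ kills $\operatorname{im}D^-(v+h)$, so (3) defines $Q$. For the same reason,
$$\mathrm{ev}_{u+\gamma+h}D(u)^{-1}G(u)\ \propto\ \mathrm{ev}_{u+h}J.\tag{7}$$

By (6), $\det D(x_i+\gamma)$ is $\varepsilon_i$ times a unit near $\varepsilon=0$. Hence so is $v_i-x_i-\gamma$, and $(x,v)$ are local coordinates. In particular $G(\pm v_j)$ is generically invertible, so $Q$ does not vanish. Also $e^{-q_j}:=Q(-v_j)/Q(v_j)$ tends to $0$ with $\varepsilon$, so the construction applies again to $(v,Q)$.

Shifting $x_i$ by a period multiplies row $i$ of $D$, $G$ and $D^-$ by constants, the first being the product of the other two. This does not change the state $(v,Q)$. The quotient $m_jG(v)\beta/(J\beta)(v+h)$ has type $(4-2n,\,2\gamma-2(n-1)h)$ in $v$. So shifting $v_j$ by a period gives the identification defining $\mathcal M_{-\gamma}$. Thus $\mathcal F_\gamma$ is a meromorphic map of projective varieties, hence rational.

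**Step 2: the inverse.** Tildes denote the objects attached to $(v,Q)\in\mathcal M_{-\gamma}$. By (1),
$$\big\langle[v-\gamma\pm u][v+\gamma\pm x_i]\big\rangle_v=-[2\gamma][u\pm x_i].$$
With (3), this gives $\tilde D(u)J=-[2\gamma]\,m\operatorname{diag}[u\pm x_i]$. So $\det\tilde D$ vanishes at $\pm x_i$, and the left null vectors are the rows of $m^{-1}$.

The entries of $m_jD(u)$ lie in $\Theta_1$ and vanish at $v_j$. Therefore
$$mD(u)=\operatorname{diag}[u\pm v_j]\,R\tag{8}$$
with $R$ constant and invertible. This says $m^{-1}\tilde G(x)R=D(x-\gamma)$. If $\mathcal F_{-\gamma}(v,Q)=(x,\tilde P)$, then (3) and (6) give
$$\tilde P(x)\,\mathrm{ev}_{x+h}\tilde JR=[2\gamma]P(x)\,\mathrm{ev}_{x+h}\qquad(x\in X).$$
So $\tilde JR$ has $2n$ left eigenvectors, any $n$ of which are independent. It is therefore scalar, and $\tilde P\propto P$.

**Step 3: mixed terms of $\Omega$.** Let $r_j=R^{-1}e_j$, so that $m_jD(u)r_j=[u\pm v_j]$. By (6) and (8),
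$$[2\gamma]P(x_i)r_j(x_i+h)=(m^{-1})_{ij}[x_i-\gamma\pm v_j].$$
Differentiating $D(v_j)r_j=0$ and multiplying by $m_j$ now gives
$$\frac{\partial v_j}{\partial p_i}\Big|_x=-m_{ji}(m^{-1})_{ij}\frac{[x_i+\gamma\pm v_j][x_i-\gamma\pm v_j]}{[2\gamma][2x_i][2v_j]}.$$
By Step 2, the formula for $\partial x_i/\partial q_j|_v$ follows by exchanging $x\leftrightarrow v$, $m\leftrightarrow m^{-1}$ and $\gamma\leftrightarrow-\gamma$. This only changes the sign. Inverting the two matrices, we get $\partial p_i/\partial v_j=-\partial q_j/\partial x_i$ in the coordinates $(x,v)$.

So $\sum dp_i\wedge dx_i-\sum dq_j\wedge dv_j$ has no $dx\wedge dv$ terms. Since it is closed, its $dx\wedge dx$ coefficients do not depend on $v$. By Step 1 they are holomorphic along $v=x+\gamma$. It suffices to show that they vanish there, since the $dv\wedge dv$ coefficients then vanish by symmetry.

**Step 4: the remaining terms.** Consider $dx_1\wedge dx_2$. We have $\varepsilon_l=0$ for $l>2$, so the corresponding rows of $D$ force $r(x_l+h)=0$. This leaves the case $n=2$, with $P(x)$ multiplied by $\prod_{l>2}[x+h\pm(x_l+h)]$. That factor affects neither $\partial p_1/\partial x_2$ nor $\partial p_2/\partial x_1$.

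Let $n=2$, $s=x_1+x_2$ and $d=x_1-x_2$. Put
$$\phi(y)=\frac{[y+2h]}{[y]},\qquad\psi=\frac{\phi'}{\phi},\qquad\xi_i(u)=-\varepsilon_i\frac{[\gamma-x_i\pm u]}{[\gamma+x_i\pm u]}.$$
The equation $\det D(u)=0$ reads
$$\phi(s)+\xi_1\phi(-d)+\xi_2\phi(d)+\xi_1\xi_2\phi(-s)=0.$$
Along $v=x+\gamma$, the equation at $u=v_2$ gives
$$\frac{\partial\varepsilon_2}{\partial x_2}=-\frac{\phi(s)\,[2\gamma+2x_2]}{\phi(d)\,[2\gamma][2x_2]}.$$
Solve the equation at $u=v_1$ for $\varepsilon_1$ and differentiate. Using $\phi(y)\phi(-y)=[2h]^2(\wp(2h)-\wp(y))$, we find
$$\frac{\partial\log\varepsilon_1}{\partial x_2}=\psi(s)-\psi(-d)+\frac{[2\gamma+s-d][2\gamma+d][s+d]}{[2\gamma][2\gamma+s][s][d]^3\,(\wp(d)-\wp(2h))}.$$
Subtract the same expression with $d\to-d$. The $\psi$ terms give
$$\zeta(d+2h)+\zeta(d-2h)-2\zeta(d)=\frac{\wp'(d)}{\wp(d)-\wp(2h)}.$$
By (1) with $(b_1,\dots,b_4)=(0,2\gamma,s,-2\gamma-s)$, the fractions give $[2d]/\big([d]^4(\wp(d)-\wp(2h))\big)$. Since $\wp'(d)=-[2d]/[d]^4$, the total is zero. ∎

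## 4. The conditions that characterize $L$

Let $\mathcal R$ be the space of $\Theta_{n-1}^*$-valued functions of $w$ with the following properties:

- they have type $(-2,-2h)$;
- their only poles modulo $\Lambda$ are simple poles on $X\cup\{w_0\}$;
- the residue at each such point $w$ is a multiple of $\mathrm{ev}_{w+h}$.

**Lemma 4.** *The rows $\ell_0,\dots,\ell_{n-1}$ form a basis of $\mathcal R$, and $\det\ell(w)$ is a nonzero constant times $[w-w_*]/t(w)$.*

*Proof.* The rows have the right type, and the poles of $\ell_j$ at $w=\pm u_j-h$ cancel. So they lie in $\mathcal R$.

For $f\in\mathcal R$ and $r\in\Theta_{n-2}$, the function $f(w)\big([w+h\pm\cdot\,]r\big)$ is entire of type $(0,0)$, hence constant. This defines a map $\mathcal R\to\Theta_{n-2}^*$. It sends $\ell_1,\dots,\ell_{n-1}$ to the basis $\mathrm{ev}_{u_1},\dots,\mathrm{ev}_{u_{n-1}}$. An element of its kernel is $g(w)\mathrm{ev}_{w+h}/t(w)$ with $g$ entire of type $(1,-w_*)$, so it is a multiple of $\ell_0$.

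This also shows that $\ell(w)$ is block triangular with respect to the hyperplane $[w+h\pm\cdot\,]\Theta_{n-2}$. The determinant formula follows, because $\det\big(r\mid[y\pm\cdot\,]\Theta_{n-2}\big)$, computed in fixed bases, is a nonzero constant times $r(y)$. ∎

In particular, changing the constants $u_j$ only multiplies $L$ on the left by a constant matrix.

Call a meromorphic family $N(w)$ of linear maps on $\Theta_{n-1}$ *adapted* to $(x,P)$ if:

- it has type $(d,2c-a_8)$ with $d$ odd;
- its only poles modulo $\Lambda$ are simple poles on $X$;
- there are vectors $\nu_i$ such that $\operatorname{Res}_xN=\nu_i\,P(x)U_7(x)\,\mathrm{ev}_{x+h}/[2x]$ for $x=\pm x_i$.

**Lemma 5.** *Let $N$ be adapted. Let $M$ and $Y$ be row-valued functions, with $M$ of some type and $Y$ of type $(-2,0)$. Put $O=\langle MS\rangle\langle NS\rangle-Y$. Suppose that:*

(a) *the poles of $M$ and $Y$ lie in a finite set $Z=-Z\subset\mathbb C/\Lambda$ that avoids $X-k$ and the points $\omega-k$, and $O$ has no poles on $Z$;*

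(b) *$M(w-k)N(w)/\big(U_7(w)[w-w_0]\big)$ is a nonzero element of $\mathcal R$, say $\xi\ell(w)$ with $\xi$ a constant row.*

*Then $O=\xi L$.*

*Proof.* The coefficients of $S^{\pm2}$ agree by (b). The coefficient of $S^0$ in $O$ is $-\langle g\rangle-Y$, where
$$g(z)=M(z)N(-z-k)/[2z+2k].$$
By (b), $M(w-k)N(w)$ has type $(6,4c-2k-2a_8)$. So $M(w-k)N(-w)$ has type $(6,-2k)$, and $g$ has type $(2,0)$. We may therefore apply (2).

Since $N$ is adapted,
$$\operatorname{Res}_{x-k}g=\frac{P(-x)U_7(-x)}{P(x)U_7(x)}\,\frac{\xi\lambda_x\,\mathrm{ev}_{x-h}}{[2x]}.$$
Next, $N(-\omega)=\chi(2\omega)e^{-\eta_\omega(2c-a_8)}N(\omega)$, and $[2w]$ has derivative $2\chi(2\omega)e^{\eta_\omega\omega}$ at $w=\omega$. Hence
$$\operatorname{Res}_{\omega-k}g=\tfrac12e^{-\eta_\omega(\omega+2c-a_8)}\xi\lambda(\omega).$$
These poles contribute exactly $\xi V$ to $-\langle g\rangle$. So $O-\xi L$ is a function of type $(-2,0)$ whose poles can only lie in $Z$. By (a) it is entire, hence zero. ∎

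## 5. Proof of Theorem 2

Let $(v,Q)=\mathcal F_{-c}(x,PU)\in\mathcal M_c$. In this section $D,G,J$ belong to $(v,Q)$, with $\gamma=c$. By Theorem 1, $\mathcal F_c(v,Q)=(x,PU)$.

Put $\alpha=c+h-a_8$ and $Q_0(v)=Q(v)/[v-c+a_8]$. Normalize $Q$ so that $Q_0(v)Q_0(-v)=1$. Up to an even factor, $QW$ equals
$$\bar Q(v)=Q_0(v)\,\bar U_7(-v-c-k).$$
Let $\bar D,\bar G,\bar J$ belong to $(v,\bar Q)$, with $\gamma=-c-k$. Its transform is $(\bar x,\bar P)=T(x,P)$.

Both $(x,v)$ and $(\bar x,v)$ are local coordinates, by Step 1 of Section 3. So for a generic state the special points below have no accidental coincidences.

### 5.1 The operator $B$

Let $\mathcal B$ be the space of entire $f$ such that $f(v+h)$ has type $(2n+1,\alpha-2c+2h)$. Let $\mathcal B_Q\subset\mathcal B$ consist of those $f$ with $f(\pm v_j)=Q_0(\pm v_j)\beta_j$ for some $\beta\in\mathbb C^n$, and put $\pi f=\beta$. Then $\dim\mathcal B_Q=n+1$, and $\pi$ is onto with one-dimensional kernel.

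Define $F(w):\mathcal B_Q\to\Theta_n$ and $K(w):\Theta_{n-1}\to\Theta_n$ by
$$F(w)f=\big\langle[v+c-h\pm w][v-\alpha]f(v+h)\big\rangle_v,\qquad K(w)r=[w_0-w][w+c-h\pm v]\,r(v).$$
Set
$$N(w)=\pi F(w)^{-1}K(w),\qquad B=\langle NS\rangle.$$
The relation $Ff=\langle KS\rangle r$ is our analogue of Yamada's first-order equation $L_2$. Directly from the definition,
$$(F(w)f)(w+c-h)=[2c-2h][w+w_0]\,f(w+c).\tag{9}$$

Define $A:\Theta_{n-1}\to\mathbb C^n$ by
$$(Ar)_j=\big\langle Q_0(v)[v+c+a_8]\,r(v+h)\big\rangle_{v=v_j}.$$
Then $A=-G(-a_8)^{-1}D(-a_8)$ is invertible, and (7) at $u=-a_8$ gives
$$\mathrm{ev}_\alpha\ \propto\ \mathrm{ev}_{w_0+h}JA.\tag{10}$$
We identify the unknowns of $L$ and $\bar L$ with $r$ and $\beta$ by the constant isomorphisms
$$\rho=JAr,\qquad\bar\rho=\bar J\beta.$$

**Lemma 6.** *The matrix $N$ is generically invertible and adapted to $(x,P)$. The rows of $N(w_0)$ are multiples of $\mathrm{ev}_\alpha$. For $v=\pm v_j$,*
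$$e_j^*N(-v-c)=0,\qquad e_j^*N(v+c)=[2v+2c]\,Q_0(v)\,\mathrm{ev}_{v+h}.\tag{11}$$

*Proof.* For generic $w$, the general solution in $\mathcal B$ of $F(w)f=K(w)r$ is
$$f(v+h)=\frac{[v-w-c+h][v+w+c+h][v+\alpha-2c]}{[2c][w+a_8]}\,r(v)+[v-c+h\pm w][v+\alpha]\,r_1(v),$$
with $r_1\in\Theta_{n-1}$. Indeed, the first term is a solution by (1). The homogeneous equation says that the expression inside the bracket defining $F$ is even, which gives the second term.

The condition $f\in\mathcal B_Q$ is $\langle Q_0(v)f(-v)\rangle_{v=v_j}=0$ for all $j$. It becomes
$$D(w)r_1=\frac{G(w)Ar}{[2c][w+a_8]}.\tag{12}$$
So $\det F\in\Theta_{n+1}$ is nonzero and vanishes on $X$. By (9), $\mathrm{ev}_\alpha F(\pm w_0)=0$. Thus $X\cup\{\pm w_0\}$ is the full set of zeros of $\det F$, and they are simple.

The rows of the residues of $F^{-1}$ at $\pm w_0$ are therefore multiples of $\mathrm{ev}_\alpha$. Since $\mathrm{ev}_\alpha K(-w_0)=0$ and $K(w_0)=0$, the matrix $N$ is regular at $\pm w_0$, and $N(w_0)$ has the stated form.

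At $x=\pm x_i$, (8) and (3) show that the residue of $D^{-1}G$ is a vector depending only on $i$, times $P(x)U(x)\,\mathrm{ev}_{x+h}J/[2x]$. The coefficient of $r_1$ in $f$ is even in $w$. So (12) gives the residues required for adaptedness. The type of $N$ is $(3,2c-a_8)-(2,0)=(1,2c-a_8)$.

Finally, let $f=F(w)^{-1}K(w)r$. Applying (9) at $w$ and at $-w$ gives
$$f(w+c)=0,\qquad f(c-w)=[2w]\,r(w-c+h).$$
This proves (11). If $\pi f=0$, then $f$ lies on a fixed line, and $f(w+c)=0$ forces $f=0$ for generic $w$. Hence $N(w)$ is invertible. ∎

### 5.2 The operator $\hat B$

Set
$$\hat N(z)=\bar U_7(z)\bar D(z)^{-1}\bar G(z),\qquad\hat B=\langle\hat NS\rangle.$$
The type of $\hat N$ is $(7,2\bar c-\bar a_8)$. By (8) and (3), it is adapted to $(\bar x,\bar P)$.

For $v=\pm v_j$ and $z=v+c+k$, formula (6) applied to $\bar D$ gives
$$\mathrm{ev}_{v+h}\hat N(z)=0,\qquad\mathrm{ev}_{v+h}\hat N(-z)=-[2z]\,Q_0(-v)\,e_j^*.\tag{13}$$
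Evaluating coefficients, (11) and (13) say
$$e_j^*B\big|_{z=v+c}=Q_0(v)\,\mathrm{ev}_{v+h}S,\qquad\mathrm{ev}_{v+h}\hat B\big|_{z=v+c+k}=Q_0(-v)\,e_j^*S^{-1}.$$
Both $B$ and $\hat B$ are invariant under $(z,S)\to(-z,S^{-1})$. Hence
$$\mathrm{ev}_{v+h}(\hat BB-1)=0\quad\text{at }z=\pm(v+c+k),\tag{14}$$
$$e_j^*(B\hat B-1)=0\quad\text{at }z=\pm(v+c).\tag{15}$$

### 5.3 The first factorization

Let $Y(z)=\big(\bar G(z)\bar G(-z)\big)^{-1}\bar D(z)$, which has type $(-2,0)$. Then
$$Y(\hat BB-1)=\langle MS\rangle\langle NS\rangle-Y,\qquad M(z)=\bar U_7(z)\bar G(-z)^{-1}.$$
The poles of $M$ and $Y$ lie at $z=\pm(v+c+k)$, with $v=\pm v_j$. By (6), the rows of the residue of $Y$ there are multiples of $\mathrm{ev}_{v+h}$. So (14) gives hypothesis (a) of Lemma 5.

The function in hypothesis (b) is
$$\operatorname{diag}[w+c\pm v_j]^{-1}\,N(w)/[w-w_0].$$
It has type $(-2,-2h)$, and by (11) it is regular at $w=-c\pm v_j$. By Lemma 6 and (10), its rows are independent elements of $\mathcal R$. Lemma 5 now gives $Y(\hat BB-1)=L$, after multiplying $Y$ by a constant invertible matrix.

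### 5.4 The second factorization

Let $\mathcal Y=\{\pm v_j-c\}\cup\{-w_0\}$, a set of $2n+1$ points. Consider the even $\Theta_n^*$-valued functions of type $(-4,0)$
$$\kappa(z)=\frac1{[z\pm u_0]}\sum_{y\in\mathcal Y}\frac{\kappa_y\,\mathrm{ev}_{y+c-h}}{[z\pm y]}\qquad(\kappa_y\in\mathbb C)$$
that have no pole at $\pm u_0$. This imposes $n+1$ linear conditions, so they form a space of dimension at least $n$.

By (9), $\kappa F$ is regular at $\pm w_0$, and its other residues are multiples of the functionals $e_j^*\pi$. Its restriction to $\ker\pi$ is thus entire of type $(-2,0)$, hence zero. So $\kappa F=\bar Y\pi$ for an even row $\bar Y$ of type $(-2,0)$. The poles of $\bar Y$ are at $\pm v_j\pm c$, with residues proportional to $e_j^*$. We obtain
$$\bar Y(B\hat B-1)=\langle MS\rangle\langle\hat NS\rangle-\bar Y,\qquad M=\kappa K.$$

The row $M$ has type $(-1,2c-a_8)$. At the poles of $\kappa$ it behaves as follows.

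- At $y\in\mathcal Y$ it is regular, because $\mathrm{ev}_{y+c-h}K(y)=0$.
- At $v+c$, with $v=\pm v_j$, its residue is a multiple of $\mathrm{ev}_{v+h}$. By (13), this pole disappears in $M(w-k)\hat N(w)$.
- At $w_0$ it is regular, and $M(w_0)\propto\mathrm{ev}_\alpha$. Since $\bar w_0=w_0+k$, formula (7) gives $\mathrm{ev}_\alpha\hat N(\bar w_0)\propto\mathrm{ev}_{\bar w_0+h}\bar J$.

So (15) gives hypothesis (a) of Lemma 5, now with barred data. Moreover
$$M(w-k)\hat N(w)\big/\big(\bar U_7(w)[w-\bar w_0]\big)$$
has type $(-2,-2h)$ and lies in $\bar{\mathcal R}$.

This element determines $\kappa$. Indeed, if it vanishes then $\kappa K=0$, so $\kappa(z)\propto\mathrm{ev}_{c-h+z}$. By evenness, also $\kappa(z)\propto\mathrm{ev}_{c-h-z}$. These two functionals on $\Theta_n$ are generically independent, so $\kappa=0$.

Choose $n$ independent functions $\kappa$. They give a basis of $\bar{\mathcal R}$. After a constant change of basis, Lemma 5 gives $\bar Y(B\hat B-1)=\bar L$, where $\bar Y$ is now an $n\times n$ matrix. It is generically invertible because the leading coefficient of $\bar L$ is.

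### 5.5 The operator determines the state

Let $k$ be generic, and suppose two Lax operators with the same parameters differ by a left matrix factor. Compare the determinants of the coefficients of $S^{\pm2}$, using Lemma 4. The ratio of the two functions $\tau$ is then elliptic with the extra period $2k$, hence constant. So the sets $X$ agree and the left factor is constant. The residues of (4) at $z=x-k$ then determine $P(-x)/P(x)$. ∎

## 6. Proof of Theorem 3

**Part 1.** For $k=0$ all matrix entries commute, so $\det(\hat BB-1)=\det(B\hat B-1)$. By Theorem 2, $\det L$ and $\det\bar L$ differ by a factor independent of $\mu$. Normalizing the coefficient of $\mu^n$ proves the claim.

**Part 2.** We have $I_1=[2z]^2\operatorname{tr}(\lambda^{-1}V)$. Put
$$\rho_*(u)=\big\langle t(u-h)[u+h+w_*]\big\rangle_u\in\Theta_{n-1}.$$
Then $\rho_*(w_*+h)=t(w_*)$. At $w=w_*$, the bracket in the definition of $\ell_j$ equals $\rho_*(u_j)/[w_*+h\pm u_j]$. So $\rho_*$ spans $\ker\lambda(w_*)$.

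Row $0$ of $\lambda$ is $U_7(w)[w-w_*]\mathrm{ev}_{w+h}/\tau(w)$. Its derivative at $w_*$ takes the value $[2nh]U_7(w_*)$ on $\rho_*$. Writing $V_0$ for row $0$ of $V$, we get
$$\operatorname{Res}_{w_*}I_1=\frac{[2w_*]^2}{[2nh]U_7(w_*)}\,V_0(w_*)\rho_*.$$

For $x\in X$,
$$\rho_*(x-h)=\frac{\tau(x-2h)[x-a_8][x+w_*]}{[2x-2h]}.$$
So the term of (4) indexed by $x=\pm x_i$ contributes to $V_0(w_*)\rho_*$ the quantity
$$[2h]\,\frac{P(-x)}{P(x)}\,\frac{U(-x)}{[2x]^2}\prod_{j\ne i}\frac{[x-2h\pm x_j]}{[x\pm x_j]}.$$
After $x\to-x$, these terms add up to $[2h]$ times the first sum in $H$.

For the half-periods,
$$\rho_*(\omega+h)=\frac{t(\omega)[\omega+2h+w_*]+\tau(\omega+2h)[\omega+a_8][w_*-\omega]}{[2\omega+2h]}.$$
In the contribution of the first summand $\tau(\omega)$ cancels, leaving a constant. For the second summand use
$$[w_*+\omega][2\omega+2h]=e^{\eta_\omega(w_*+2h+\omega)}[w_*-\omega][2h].$$
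Its contribution is then
$$\frac{e^{-2\eta_\omega(\omega+c+nh)}\,U(\omega)\,\tau(\omega+2h)}{2[2h]\,\tau(\omega)}.$$
These terms add up to $[2h]$ times the second sum in $H$.

**Part 3.** We use the following standard facts [S, KNY, D]. For $n=1$, $k=0$ and generic parameters, the elliptic Painlevé map is the QRT map of a general pencil of biquadratic curves $\Gamma_E$. It acts on a very general member by a translation of infinite order, and the $j$-invariant of $\Gamma_E$ is not constant.

*Decoupling at $h=0$.* Let $\mathcal K$ be the field of rational functions of the coordinates $\wp(x_i),\wp(y_i)$. At $h=0$, row $i$ of $D(u)$ is a multiple of $\mathrm{ev}_{x_i}$, and (3) gives $Q(v)\propto[v+\gamma\pm x_j]$ for $v=\pm v_j$. So $T$ acts on each particle separately.

Lemma 4 remains valid at $h=0$, where $\mathcal R$ has the basis $\mathrm{ev}_{x_i}/[w\pm x_i]$. So $L$ becomes a direct sum of one-particle operators. Expanding in $h$, we may regard $T$ as a Poisson automorphism of $\mathcal K[[h]]$, and the $I_a(z)$ as invariant elements of this ring.

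*The invariants at $h=0$.* Let $E_i$ be the pencil parameter of particle $i$. For very general $E=(E_1,\dots,E_n)$, the curves $\Gamma_{E_i}$ are pairwise non-isogenous. The orbits of $T|_{h=0}$ are therefore Zariski dense in $\prod\Gamma_{E_i}$, and its field of invariants is $\mathbb C(E)$.

At $h=0$ the spectral polynomial is $\prod_i\big(\mu+\iota(z,E_i)+\iota_0(z)\mu^{-1}\big)$, where $\iota_0$ does not depend on the state. By Part 2 for $n=1$, $\iota(z,\cdot)$ is nonconstant for generic $z$. The coefficients $I_1,\dots,I_n$ are triangularly related to the elementary symmetric functions of the $\iota(z,E_i)$. This proves independence.

*Reduction to $n$ invariants.* Fix such a $z$, and write $I_a(z)=f_a(E)+O(h)$ for $a\le n$. By the formal inverse function theorem, there are unique $E_i^h=E_i+O(h)$ in $\mathcal K[[h]]$ with $f_a(E^h)=I_a(z)$. They are $T$-invariant by uniqueness. Subtracting leading terms repeatedly shows that every invariant in $\mathcal K[[h]]$ lies in $\mathbb C(E^h)[[h]]$. It therefore suffices to prove $\{E_i^h,E_j^h\}=0$.

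*A period argument.* Suppose instead that
$$\{E_i^h,E_j^h\}=h^lC_{ij}+O(h^{l+1})$$
for all $i,j$, with some $C_{ij}\ne0$. Then $l\ge1$, and $C_{ij}\in\mathbb C(E)$ by invariance.

Make the formal change of coordinates that fixes each $\wp(x_i)$ and sends $E_i^h$ to $E_i$. It turns $\Omega$ into a series $\sum h^s\Omega_s$ of closed rational forms. Write $\Omega_0=\sum dE_i\wedge\theta_i$. On $\Gamma_{E_i}$, the form $\theta_i$ is invariant under a translation of infinite order, so it is a nonzero holomorphic differential. Inverting the Poisson matrix shows that the restriction of $\Omega_l$ to $\prod\Gamma_{E_i}$ is
$$\pm\sum_{i<j}C_{ij}(E)\,\theta_i\wedge\theta_j.$$

Choose $i<j$ with $C_{ij}\neq0$. Take $E$ very general, and fix generic points on the other factors. Let $\delta$ and $\delta'$ be loops on $\Gamma_{E_i}$ and $\Gamma_{E_j}$. The Néron–Severi group of $\Gamma_{E_i}\times\Gamma_{E_j}$ is generated by the two factors. So $\delta\times\delta'$ has intersection number zero with every algebraic curve, and is homologous to a cycle avoiding the poles of $\Omega_l$.

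Move this cycle to nearby fibres. Since $\Omega_l$ is closed, Stokes' theorem shows that
$$C_{ij}(E)\oint_\delta\theta_i\oint_{\delta'}\theta_j$$
is locally constant in $E$. Dividing these quantities for two independent loops $\delta$, we find that the period ratio of $\Gamma_{E_i}$ is constant. This contradicts the variation of the $j$-invariant.

So all brackets of spectral invariants vanish to all orders in $h$. Being meromorphic in $h$, they vanish identically. By Part 2, $H$ also commutes with every $I_a(z)$. ∎
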